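\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Titchmarsh--Weyl\\ formula for a class of Jacobi matrices\\ in the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Naboko and Simonov on the generalized eigenvectors and the spectral density of unbounded Jacobi matrices in the critical (Jordan box) case, under its original hypotheses. One explicit substitution and a telescoping sum produce the solution with the prescribed asymptotics. All the other assertions, including the formula for the density, are read off from Green's identity.
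\end{abstract}

\section{Introduction}

In the paper \cite{NS} S. Naboko and S. Simonov expressed the spectral density of certain unbounded Jacobi matrices through the asymptotics of their orthogonal polynomials. An earlier formula of this kind, due to A. I. Aptekarev and J. S. Geronimo \cite{AG}, needs the transfer-matrices to have a diagonalizable limit. In \cite{NS} the limit is similar to a Jordan box for every value of the spectral parameter, which is known as the {\it critical case}. Our purpose is to prove the main theorem of \cite{NS}, in full, by a short direct argument.

The theorem concerns the matrices
\begin{equation}\label{J}
    \mathcal J=
    \begin{pmatrix}
    b_1 & a_1 & 0 & \cdots \\
    a_1 & b_2 & a_2 & \cdots \\
    0 & a_2 & b_3 & \cdots \\
    \vdots & \vdots & \vdots & \ddots
    \end{pmatrix},
    \qquad
    \begin{array}{l}
    a_n=n^{\alpha}+p_n>0,\\[2pt]
    b_n=-2n^{\alpha}+q_n\in\mathbb R,
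    \end{array}
\end{equation}
where
\begin{equation}\label{pq}
    0<\alpha<1,\qquad \sum_{n=1}^{\infty}\frac{|p_n|+|q_n|}{n^{\alpha/2}}<\infty.
\end{equation}
It provides a generalized eigenvector which is analytic in the spectral parameter $\lambda$, continuous up to the negative half-line, and asymptotic to an explicit product $\prod\eta_l^-(\lambda)$. It then gives the spectral density in terms of this eigenvector. For $\alpha\in(\frac12,\frac23)$ and real $\lambda\neq0$ the asymptotics go back to J. Janas, S. Naboko and E. Sheronova \cite{JNS}.

The proof in \cite{NS} adapts the method of R.-J. Kooman \cite{Kooman}. Four successive substitutions lead to a system which is solved by inverting a Volterra operator, and the solution is then renormalized by an infinite product. The density requires a second argument: $\mathcal J$ is approximated by matrices with eventually constant entries, their densities are computed, and a weak limit is taken along a subsequence on which $p_n$ and $q_n$ are small.

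Two other approaches to the critical case have appeared since, and both reach many matrices outside our class. G. \'Swiderski and B. Trojan \cite{ST1,ST2} treat periodically modulated entries and their $l^1$-type perturbations. They use a change of variables followed by a uniform diagonalization, and in \cite{ST1} the density is again found from approximating measures. Analytic solutions for non-real $\lambda$ are constructed in \cite{ST3}. Closest to the present paper is the work of D. R. Yafaev \cite{Yafaev}, who obtains the spectral results from the resolvent. He starts from an ansatz $n^{-\alpha/4}e^{i\varphi_n}$, whose phase for $\alpha\leqslant\frac23$ involves a truncated power series of length depending on $\alpha$, and corrects it by solving a Volterra equation. His results are stated for entries of the form ${\rm const}\cdot n^{\alpha}(1+cn^{-1}+O(n^{-2}))$. To get the theorem of \cite{NS} in this way one would also have to admit the perturbations \eqref{pq} and to compare the ansatz with $\prod\eta_l^-$.

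Our proof rests on two observations. First, $\eta_n^-$ and its companion $\eta_n^+$, with the opposite sign of the square root, almost solve the Riccati equation of the perturbed matrix $\mathcal J$ itself. This is seen by completing a square, in the same way for all $\alpha$. In the basis formed by the vectors $(1,\eta^{\pm}_n)$ the normalized backward step is therefore a contraction up to a summable error, and a telescoping sum gives the solution, already with the right normalization. Second, Green's identity for this solution shows at once that it is square summable for $\Im\lambda>0$, that its boundary value $u_0^-$ does not vanish, and that the limit amplitude exists, is positive and determines the Wronskian. Thus we need no preliminary reduction, expansion of the phase, Volterra kernel or approximating measures, and the size of the product $\prod\eta_l^-$ never has to be estimated.

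The tools are known, and what we contribute is this way of combining them. The expression for $\eta_n^-$ comes from \cite{NS}. So does the remark that a one-sided inequality between the two roots suffices for constructing the small solution. Substitutions built from two approximate solutions are used in \cite{JNS,Kooman}, and a matrix close to our $T_n$ arises in \cite{NS} when the substitutions made there are composed. Proposition \ref{prop product} is an elementary case of the discrete Levinson theorem (cf.\ \cite{BL}), proved by the backward recursion familiar from Miller's algorithm \cite{Gautschi}. Finding the density from the boundary values of the Weyl function is the classical method of \cite{Titchmarsh}; for Jacobi matrices see, e.g., \cite{JS,Yafaev}.

Section \ref{section prelim} fixes the notation and states the two textbook facts on which we rely. Section \ref{section product} contains the telescoping argument. In Section \ref{section main} we state and prove the theorem.

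\section{Preliminaries}\label{section prelim}

By \eqref{pq} we have $a_n/n^{\alpha}\to1$, so $\sum a_n^{-1}=\infty$. Under this condition {\it Carleman's theorem} says that $\mathcal J$ is self-adjoint on the domain $\{u\in l^2(\mathbb N):\mathcal Ju\in l^2(\mathbb N)\}$. Let $\rho$ be its spectral measure for the first basis vector $e_1$, and let
\[
    m(\lambda)=((\mathcal J-\lambda)^{-1}e_1,e_1)=\int_{\mathbb R}\frac{d\rho(x)}{x-\lambda},\qquad\Im\lambda>0,
\]
be the Weyl function. We use the {\it Stieltjes inversion formula} in the following form: if $\Im m(x+iy)\to\pi f(x)$ as $y\downarrow0$ locally uniformly on an open interval, then $d\rho(x)=f(x)\,dx$ on that interval. For both facts see \cite{Akhiezer,Teschl}.

Put $a_0:=1$ and consider the eigenvector equation
\begin{equation}\label{eq}
    a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}=\lambda u_n,\qquad n\geqslant1.
\end{equation}
The case $n=1$ only defines $u_0=(\lambda-b_1)u_1-a_1u_2$. The orthogonal polynomials of the first kind $P_n(\lambda)$ form the solution with $P_0=0$, $P_1=1$. For two solutions the Wronskian $W\{u,v\}=a_n(u_nv_{n+1}-u_{n+1}v_n)$ is the same for all $n\geqslant0$. We shall solve \eqref{eq} backwards, using the inverse $A_n$ of the transfer-matrix:
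\begin{equation}\label{backward}
    \vec u_n=A_n\vec u_{n+1},\qquad
    \vec u_n:=\begin{pmatrix}u_{n-1}\\u_n\end{pmatrix},\qquad
    A_n:=\begin{pmatrix}\frac{\lambda-b_n}{a_{n-1}}&-\frac{a_n}{a_{n-1}}\\1&0\end{pmatrix}.
\end{equation}

If a solution $u=\{u_n\}_{n\geqslant1}$ lies in $l^2(\mathbb N)$, then $(\mathcal J-\lambda)u=-u_0e_1$. For $\Im\lambda>0$ this means that
\begin{equation}\label{weyl}
    u_1=-m(\lambda)u_0.
\end{equation}
Multiplying \eqref{eq} by $\overline{u_n}$, taking imaginary parts and summing, we get for every solution {\it Green's identity}
\begin{equation}\label{green}
    \Im(u_0\overline{u_1})=\Im\lambda\sum_{k=1}^n|u_k|^2+a_n\Im(u_n\overline{u_{n+1}}).
\end{equation}

\section{The backward product}\label{section product}

Below $\|\cdot\|$ is the Euclidean norm in $\mathbb C^2$ or the corresponding matrix norm.

\begin{proposition}\label{prop product}
Let $M_n(\lambda)$, $n\geqslant N_0$, be $2\times2$ matrices depending on a parameter, and let $\vec e\in\mathbb C^2$. Suppose that for all $\lambda$
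\[
    \|M_n(\lambda)\|\leqslant1+\gamma_n,\qquad\|M_n(\lambda)\vec e-\vec e\,\|\leqslant\gamma_n,
\]
where the numbers $\gamma_n$ do not depend on $\lambda$ and $\sum\gamma_n<\infty$. Then the limits $\vec x_n:=\lim_{N\to\infty}M_nM_{n+1}\cdots M_N\vec e$ exist uniformly in $\lambda$, and
\[
    \vec x_n=M_n\vec x_{n+1},\qquad\|\vec x_n-\vec e\,\|\leqslant C\sum_{k\geqslant n}\gamma_k,\qquad C:=\prod_{l\geqslant N_0}(1+\gamma_l).
\]
\end{proposition}

\begin{proof}
In the telescoping sum
\[
    M_n\cdots M_N\vec e-\vec e=\sum_{k=n}^NM_n\cdots M_{k-1}(M_k\vec e-\vec e\,)
\]
the term with index $k$ has norm at most $C\gamma_k$. This gives the uniform convergence and the estimate. The relation $\vec x_n=M_n\vec x_{n+1}$ follows from the definition of $\vec x_n$.
\end{proof}

\section{Spectral density in the critical case}\label{section main}

For $0<r<R<\infty$ let
\[
    \Omega_0:=\{r<|\lambda|<R,\ |\arg\lambda|<\pi\},\qquad
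    \overline\Omega_0:=\{r\leqslant|\lambda|\leqslant R,\ |\arg\lambda|\leqslant\pi\}.
\]
The edges $\arg\lambda=\pm\pi$ are regarded as distinct. The symbol $[-R,-r]$ stands for the upper one, on which $\sqrt\lambda=i\sqrt{-\lambda}$. We call a function {\it regular} if it is analytic in $\Omega_0$ and continuous in $\overline\Omega_0$. The following is Theorem 4.1 in the arXiv version of \cite{NS}.

\begin{theorem}[Naboko--Simonov]\label{main}
Let $\mathcal J$ satisfy \eqref{J} and \eqref{pq}. Put
\[
    \eta^-_n(\lambda):=1+\frac{\lambda}{2n^{\alpha}}+\frac{\alpha}{4n}
    -\frac{\sqrt{\lambda}}{n^{\alpha/2}}\sqrt{1+\frac{\lambda}{4n^{\alpha}}+\frac{\alpha}{\lambda n^{1-\alpha}}},
\]
both roots being positive for $\lambda>0$. If $N_0$ is large enough, then the functions $\eta_n^-$, $n\geqslant N_0$, have no zeros in $\overline\Omega_0$, and the following holds.
\begin{enumerate}
\item[\rm(i)] Equation \eqref{eq} has a solution $u^-(\lambda)$, $\lambda\in\overline\Omega_0$, such that each $u_n^-$ is regular and, uniformly in $\overline\Omega_0$,
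\begin{equation}\label{asymptotics}
    u_n^-(\lambda)=\Bigg(\prod_{l=N_0}^n\eta_l^-(\lambda)\Bigg)(1+o(1)),\qquad n\to\infty.
\end{equation}
\item[\rm(ii)] On $[-R,-r]$ the limit
\[
    H(\lambda):=\lim_{n\to\infty}n^{\alpha/4}\prod_{l=N_0}^n|\eta_l^-(\lambda)|
\]
exists and is a positive continuous function.
\item[\rm(iii)] On $[-R,-r]$ the sequence $u_n^+:=\overline{u_n^-}$ also solves \eqref{eq}, and
\begin{gather*}
    W\{u^+(\lambda),u^-(\lambda)\}=-2i\sqrt{-\lambda}\,H^2(\lambda),\\
    P_n(\lambda)=\Psi(\lambda)u_n^+(\lambda)+\overline{\Psi(\lambda)}u_n^-(\lambda),\qquad
    \Psi(\lambda):=\frac{u_0^-(\lambda)}{2i\sqrt{-\lambda}\,H^2(\lambda)}\neq0.
\end{gather*}
\item[\rm(iv)] On $(-\infty,0)$ the measure $\rho$ is absolutely continuous with a continuous density, and for $\lambda\in[-R,-r]$
\begin{equation}\label{density}
    \rho'(\lambda)=\frac{\sqrt{-\lambda}\,H^2(\lambda)}{\pi|u_0^-(\lambda)|^2}
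    =\frac1{4\pi\sqrt{-\lambda}\,|\Psi(\lambda)|^2H^2(\lambda)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The proof also gives a rate. With $\delta=\min\{\frac\alpha2,1-\alpha\}$, the term $o(1)$ in \eqref{asymptotics} is $O\big(n^{-\delta}+\sum_{k\geqslant n}k^{-\alpha/2}(|p_k|+|q_k|)\big)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
We mostly omit the argument $\lambda$. All $O$- and $o$-terms are uniform in $\lambda\in\overline\Omega_0$.

\smallskip
{\it Step 1. Two approximate solutions of the Riccati equation.} Define
\begin{gather*}
    t_n:=1+\frac{\lambda}{2n^{\alpha}},\qquad
    \theta_n:=\frac{\lambda}{4n^{\alpha}}+\frac{\alpha}{\lambda n^{1-\alpha}},\qquad
    s_n:=\frac{\sqrt\lambda}{n^{\alpha/2}}\sqrt{1+\theta_n},\\
    \eta_n^{\pm}:=t_n+\frac{\alpha}{4n}\pm s_n.
\end{gather*}
Here $\theta_n=o(1)$, and $\sqrt{1+\theta_n}$ is the principal value. Then
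\begin{gather}
    t_n^2-s_n^2=1-\frac{\alpha}n,\label{ts}\\
    \eta_n^{\pm}=1\pm n^{-\alpha/2}\big(\sqrt\lambda+o(1)\big).\label{eta}
\end{gather}
Take any $N_0\geqslant2$ such that $|\theta_n|$, $|t_n-1|$ and $|\eta_n^{\pm}-1|$ are at most $\frac12$ in $\overline\Omega_0$ for all $n\geqslant N_0$. For these $n$ the functions $s_n$ and $\eta_n^{\pm}$ are regular and have no zeros. By \eqref{pq} the sequence
\[
    \varepsilon_n:=\frac1{n^{1+\delta}}+\frac{|p_{n-1}|+|p_n|+|q_n|}{n^{\alpha/2}},\qquad
    \delta:=\min\Big\{\frac\alpha2,1-\alpha\Big\},
\]
is summable.

\begin{lemma}\label{lemma}
For $n\geqslant N_0$ and $\lambda\in\overline\Omega_0$ one has $|\eta_n^-|\leqslant|\eta_n^+|$ and
\[
    D_n^{\pm}:=a_{n-1}+(b_n-\lambda)\eta_n^{\pm}+a_n\eta_n^{\pm}\eta_{n+1}^{\pm}=O(n^{\alpha/2}\varepsilon_n).
\]
\end{lemma}

\begin{proof}
By \eqref{ts}, $\Re s_n\Im s_n=\Re t_n\Im t_n$. Since $\Re t_n>0$, it follows that $\Re s_n\neq0$ for non-real $\lambda$. As $s_n>0$ on $(r,R)$ and $\Omega_0$ is connected, $\Re s_n>0$ throughout $\Omega_0$. The same equality now gives $\Im s_n\Im t_n\geqslant0$, whence
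\[
    |\eta_n^+|^2-|\eta_n^-|^2=4\Big(\Re t_n+\frac{\alpha}{4n}\Big)\Re s_n+4\Im t_n\Im s_n\geqslant0
\]
in $\Omega_0$, and by continuity in $\overline\Omega_0$.

Let $\approx$ denote equality up to $O(n^{-\alpha/2}\varepsilon_n)$. This error absorbs the terms $O(n^{-1-\alpha/2-\delta})$, and in particular $O(n^{-1-\alpha})$ and $O(n^{-2})$. Insert the entries \eqref{J} into $D_n^{\pm}$ and complete the square with the help of \eqref{ts}:
\begin{equation}\label{square}
\begin{aligned}
    n^{-\alpha}D_n^{\pm}
    &\approx1-\frac{\alpha}n-2t_n\eta_n^{\pm}+\eta_n^{\pm}\eta_{n+1}^{\pm}\\
    &=(\eta_n^{\pm}-t_n)^2-s_n^2+\eta_n^{\pm}(\eta_{n+1}^{\pm}-\eta_n^{\pm})\\
    &\approx\pm\frac{\alpha s_n}{2n}+\eta_n^{\pm}(\eta_{n+1}^{\pm}-\eta_n^{\pm}).
\end{aligned}
\end{equation}
From $\theta_{n+1}-\theta_n=O(n^{-1-\delta})$ we get
\[
    \frac{s_{n+1}}{s_n}=\Big(1+\frac1n\Big)^{-\alpha/2}\frac{\sqrt{1+\theta_{n+1}}}{\sqrt{1+\theta_n}}
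    =1-\frac{\alpha}{2n}+O(n^{-1-\delta}).
\]
Since $t_{n+1}-t_n=O(n^{-1-\alpha})$ and $s_n=O(n^{-\alpha/2})$, this yields
\[
    \eta_{n+1}^{\pm}-\eta_n^{\pm}\approx\pm(s_{n+1}-s_n)\approx\mp\frac{\alpha s_n}{2n}.
\]
Multiplication by $\eta_n^{\pm}=1+O(n^{-\alpha/2})$ changes the right-hand side only by $O(n^{-1-\alpha})$. So the two terms in the last line of \eqref{square} cancel up to the allowed error, and $n^{-\alpha}D_n^{\pm}\approx0$.
\end{proof}

{\it Step 2. The solution $u^-$.} By the definitions of $A_n$ and $D_n^{\pm}$,
\begin{equation}\label{columns}
    \eta_n^{\pm}A_n\begin{pmatrix}1\\\eta_{n+1}^{\pm}\end{pmatrix}
    =\begin{pmatrix}1\\\eta_n^{\pm}\end{pmatrix}-\frac{D_n^{\pm}}{a_{n-1}}\begin{pmatrix}1\\0\end{pmatrix},
\end{equation}
and the last term is $O(n^{-\alpha/2}\varepsilon_n)$ by Lemma \ref{lemma}. The matrix
\[
    T_n:=\begin{pmatrix}1&1\\\eta_n^+&\eta_n^-\end{pmatrix}
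\]
has determinant $-2s_n$, so $T_n^{-1}$ is regular and $\|T_n^{-1}\|=O(n^{\alpha/2})$. Applying $T_n^{-1}$ to \eqref{columns} we find, column by column, that
\[
    M_n:=\eta_n^-T_n^{-1}A_nT_{n+1}=\begin{pmatrix}\eta_n^-/\eta_n^+&0\\0&1\end{pmatrix}+O(\varepsilon_n).
\]
As $|\eta_n^-/\eta_n^+|\leqslant1$, Proposition \ref{prop product} applies with $\vec e=\binom01$ and $\gamma_n={\rm const}\cdot\varepsilon_n$. It gives vectors $\vec x_n=\vec e+o(1)$ such that $\vec x_n=M_n\vec x_{n+1}$. They are regular, being uniform limits of regular functions. Put
\[
    \Pi_n:=\prod_{l=N_0}^n\eta_l^-,\qquad\vec u_n:=\Pi_{n-1}T_n\vec x_n,\qquad n\geqslant N_0,
\]
with $\Pi_{N_0-1}:=1$. Then $\vec u_n=A_n\vec u_{n+1}$, and we use this relation to define $\vec u_n$ for $1\leqslant n<N_0$. By \eqref{backward} we have obtained a solution $u^-$ of \eqref{eq}, all of whose components are regular. The two rows of $\vec u_{n+1}=\Pi_nT_{n+1}(\vec e+o(1))$, together with \eqref{eta}, give
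\begin{equation}\label{two}
\begin{aligned}
    u_n^-&=\Pi_n(1+o(1)),\\
    u_n^--u_{n+1}^-&=\Pi_n\big[(1-\eta_{n+1}^+)\,o(1)+(1-\eta_{n+1}^-)(1+o(1))\big]\\
    &=\Pi_nn^{-\alpha/2}\big(\sqrt\lambda+o(1)\big).
\end{aligned}
\end{equation}
In particular, (i) is proved.

\smallskip
{\it Step 3. Green's identity.} Note that $\Im(u_n\overline{u_{n+1}})=\Im\big(\overline{u_n}(u_n-u_{n+1})\big)$ and $a_n=n^{\alpha}(1+o(1))$. Hence \eqref{two} turns \eqref{green} into
\begin{equation}\label{key}
    F(\lambda):=\Im\big(u_0^-\overline{u_1^-}\big)
    =\Im\lambda\sum_{k=1}^n|u_k^-|^2+n^{\alpha/2}|\Pi_n|^2\big(\Im\sqrt\lambda+o(1)\big).
\end{equation}
The function $F$ is continuous and does not depend on $n$. Let $\lambda$ belong to the set $\Omega_+:=\{\lambda\in\overline\Omega_0:0<\arg\lambda\leqslant\pi\}$. Then the first term on the right of \eqref{key} is non-negative, and the second is positive for large $n$. Therefore $F>0$, and so $u_0^-\neq0$, everywhere in $\Omega_+$.

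For $\lambda\in[-R,-r]$ the first term vanishes, and \eqref{key} says that $n^{\alpha/2}|\Pi_n|^2$ tends to $F(\lambda)/\sqrt{-\lambda}$. This proves (ii), with
\begin{equation}\label{FH}
    F(\lambda)=\sqrt{-\lambda}\,H^2(\lambda).
\end{equation}
For these $\lambda$ equation \eqref{eq} is real, so $u^+$ solves it. Taking $n=0$ in the Wronskian we get $W\{u^+,u^-\}=-2iF$. The solution $(u_0^-u_n^+-u_0^+u_n^-)/(2iF)$ equals $0$ at $n=0$ and $1$ at $n=1$, so it is $P_n$. In view of \eqref{FH} this proves (iii).

For $\lambda\in\Omega_+$ with $\Im\lambda>0$, \eqref{key} gives $\sum_{k\geqslant1}|u_k^-|^2\leqslant F(\lambda)/\Im\lambda$. Thus $m=-u_1^-/u_0^-$ by \eqref{weyl}. This quotient is continuous in all of $\Omega_+$, and its imaginary part is $F/|u_0^-|^2$. By the inversion formula,
\[
    d\rho(\lambda)=\frac{F(\lambda)}{\pi|u_0^-(\lambda)|^2}\,d\lambda\qquad\text{on }(-R,-r).
\]
By \eqref{FH} and the definition of $\Psi$ this is \eqref{density} on the open interval. Since $r$ and $R$ are arbitrary, $\rho$ is absolutely continuous with a continuous density on the whole of $(-\infty,0)$, and \eqref{density} extends to the endpoints by continuity. This proves (iv).
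\end{proof}

\end{document}
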